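# Chains of contact defects on large intervals: existence, uniqueness and Floquet spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov and Sandstede proved that one reversible contact defect with nondegenerate dispersion persists on a large interval with Neumann boundary conditions. We remove the reversibility and dispersion assumptions, allow any finite sequence of defects, and prove uniqueness in a neighbourhood that does not shrink with the length $\ell$. For nondegenerate dispersion we show that the frequency is a $C^\infty$ function of $1/\ell$, and we determine all Floquet exponents of size $O(\ell^{-2})$. A chain of $N$ spectrally stable defects has exactly $N$ unstable Floquet multipliers.

## 1. Results

### Setting

Consider the system $u_t=Du_{xx}+f(u)$, where $D$ is a positive diagonal matrix and $f\in C^\infty$. Fix $\omega_0>0$. Solutions of temporal frequency $\omega=\omega_0+\mu$ satisfy
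$$\mathcal E_\mu(u):=Du_{xx}-\omega u_\tau+f(u)=0,\qquad \tau\in\mathbb T=\mathbb R/2\pi\mathbb Z. \tag{1.1}$$
The linearization is $\mathcal L_u=D\partial_x^2-\omega\partial_\tau+f'(u)$. Write $\mathbf u(x)=(u,u_x)(x,\cdot)\in L^2(\mathbb T)^2$, and let $\Gamma\mathbf u(x)$ be its set of $\tau$-translates. Unmarked norms and inner products are those of $L^2(\mathbb T)$.

**(A) Background oscillation.** The function $p$ solves $\omega_0p'=f(p)$ and has minimal period $2\pi$. With $A=-\omega_0\partial_\tau+f'(p)$, the operator $A-k^2D$ is invertible for real $k\ne0$. Moreover $\ker A=\mathbb Rp'$ and $\ker A^*=\mathbb Rp^\dagger$, where
$$\langle p^\dagger,p'\rangle=1,\qquad d:=\langle p^\dagger,Dp'\rangle\neq0 .$$

Put $\beta=\langle p^\dagger,Dp''\rangle$ and $\mathbf p=(p,0)$. Wave trains near $p$ with wave number $k$ have frequency $\omega_0+\Omega(k)$, where $\Omega$ is even and $\Omega(k)=\beta k^2+O(k^4)$ (see §2).

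**(B) Transverse contact defect.** $U$ is a bounded solution of $\mathcal E_0(U)=0$ on $\mathbb R\times\mathbb T$ such that:

- $\operatorname{dist}(\mathbf U(x),\Gamma\mathbf p)\to0$ as $x\to\pm\infty$;
- $\|U_x(x)\|$ does not decay exponentially at either end;
- for some $\gamma>0$, every solution of $\mathcal L_Uv=0$ with $v=O(e^{\gamma|x|})$ lies in $\operatorname{span}(U_\tau,U_x)$.

These assumptions follow from Hypotheses 1–5 of [1]. Condition (A) is Hypothesis 2 together with the part of Hypothesis 5 saying that $\omega$ unfolds the bifurcation. Condition (B) is Hypothesis 1 at both ends, together with Hypothesis 4. Indeed, the tangent spaces of the centre-stable and centre-unstable manifolds form a Fredholm pair of index two [3]. Transversality therefore means that their intersection, the space of weakly growing solutions, is two-dimensional.

We do not assume Hypothesis 3 (reversibility) or the other part of Hypothesis 5 ($\beta\ne0$).

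### Previous results

The best previous truncation result that I know is due to Ivanov and Sandstede [1, Theorem 1.4]. Assume $\beta\neq0$ and $U(-x,\tau)=U(x,\tau+\theta)$ with $\theta\in\{0,\pi\}$. They obtain a Neumann solution on $[-L,L]$ with the same symmetry, within $O(L^{-2})$ of the defect's orbit, and unique among such symmetric solutions. They show that $|\mu|^{1/2}$ is $C^2$ in $L$ and give its leading term.

Ivanov's thesis [2] treats existence and stability in a Galerkin model. For the PDE, [1, §5] announces that a single truncated reversible defect is unstable under Neumann conditions, and that an even, spectrally stable defect remains stable under periodic conditions. I know of no published proof.

On the whole line, contact defects and their Evans function were studied by Sandstede and Scheel [3, 4]. Roberts and Sandstede [6] construct snaking families.

### New results

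Let $U^1,\dots,U^N$ satisfy (B), with repetitions allowed. Fix $M>\max_j\|U^j\|_\infty$.

**Definition.** A *$\delta$-chain* on $[0,\ell]$ is a solution $(u,\mu)$ of (1.1) with $u_x=0$ at $x=0,\ell$, with $|u|\le M$ and $|\mu|\le\delta$, and with the following property. There are points $0=\xi_0<x_1<\xi_1<\dots<x_N<\xi_N=\ell$, consecutive ones at least $1/\delta$ apart, such that
$$\operatorname{dist}\big(\mathbf u(x),\Gamma\mathbf U^j(x-x_j)\big)\le\delta\qquad\text{for }x\in[\xi_{j-1},\xi_j].$$
The frequency, positions and phases are not prescribed, and no symmetry is imposed.

**Theorem 1.** Assume (A) and (B). There is $\delta_0>0$ such that, for each $\delta\in(0,\delta_0]$ and all large $\ell$, there is exactly one $\delta$-chain $(u_\ell,\mu_\ell)$ on $[0,\ell]$, up to translation in $\tau$. Moreover:

(a) $\mu_\ell$ is $C^\infty$ and strictly monotone in $\ell$, and tends to $0$. One can take $x_j=(j-\frac12)\ell/N+O(1)$. The data $\mathbf u_\ell(x)$ stay within $O(|\mu_\ell|)$ of $\bigcup_{j,x'}\Gamma\mathbf U^j(x')$.

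(b) If $\Omega(k)\sim\beta_mk^{2m}$ with $\beta_m\neq0$, then
$$\mu_\ell\sim-\operatorname{sgn}(\beta_m)\left(\frac{N\pi|d|}{m\sin(\frac{\pi}{2m})\,|\beta_m|^{1/(2m)}\,\ell}\right)^{2m/(2m-1)}.$$

(c) If $\beta\ne0$, then $\mu_\ell$ is a $C^\infty$ function of $1/\ell$ up to and including $1/\ell=0$, and
$$\mu_\ell=-\frac{N^2\pi^2d^2}{\beta\,(\ell-\sigma_1-\dots-\sigma_N)^2}+O(\ell^{-4}),$$
where
$$\sigma_j=\lim_{x\to\infty}\left[2x-\frac{|d|\,\|p'\|}{|\beta|}\left(\frac1{\|U^j_x(x)\|}+\frac1{\|U^j_x(-x)\|}\right)\right].$$

In the normalization of [1] ($d=1$, $\beta=-1$, $N=1$, $\ell=2L$), this gives $\sqrt{\mu}\sim\pi/(2L)$. That agrees with the passage-time computation in [1]; the constant $2/\pi$ in its arXiv statement is a misprint.

The eigenvalues $\lambda$ of $\mathcal L_{u_\ell}$, taken modulo $i\omega$, are the Floquet exponents of $u_\ell$. The multipliers are $e^{2\pi\lambda/\omega}$. We count them with algebraic multiplicity, and we extend $u_\ell$ to an even $2\ell$-periodic function. Part (c) below uses spectral stability on the line:

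**(S)** If $\operatorname{Re}\lambda\ge0$, $\lambda\notin i\omega_0\mathbb Z$ and $U\in\{p,U^1,\dots,U^N\}$, then $\mathcal L_Uv=\lambda v$ has no nonzero bounded solution.

**Theorem 2.** Assume (A), (B) and $\beta\ne0$, and let $\ell\to\infty$.

(a) With Neumann conditions on $[0,\ell]$, the exponents in any region $|\lambda|\le R\ell^{-2}$ are real and simple. They are given by
$$\lambda_j=\frac{d\pi^2(N^2-j^2)}{\ell^2}+O\!\left(\frac{\log\ell}{\ell^3}\right),\qquad j=0,1,2,\dots,$$
and $\lambda_N=0$. In particular, $u_\ell$ is always linearly unstable.

(b) Fix an integer $n\geq1$ and suppose $P=n\ell/N$ is a spatial period of $u_\ell$. With $P$-periodic conditions, the exponents in $|\lambda|\le R\ell^{-2}$ are
$$\lambda_j=d\pi^2(n^2-j^2)P^{-2}+o(\ell^{-2}),\qquad j\in n+2\mathbb Z,$$
and $\lambda_{\pm n}=0$ is semisimple.

(c) Under (S), exactly $N$ multipliers lie outside the unit circle in case (a), and exactly $n-1$ in case (b). The only multiplier on the circle is $1$, with multiplicity one and two respectively.

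The value $n=2N$ is always allowed. For one even defect every $n$ is allowed. Thus the announcement in [1] is the case $N=n=1$.

The formulas have a simple interpretation, which is not used as an argument. The classical Cole–Hopf substitution $W=e^{\beta\phi/d}$ turns the phase equation $\phi_t=d\phi_{xx}+\beta\phi_x^2$ into the heat equation. A contact defect acts as a simple zero of $W$, so the chain corresponds to the mode $\cos(N\pi x/\ell)$.

The gluing below is in the spirit of Lin's method [7], also used in [1]. Apart from standard analysis, the proofs quote only the local centre manifold (Fact 2.2).

## 2. Solutions near the homogeneous oscillation

Let $|\cdot|_\xi$ and $\langle\cdot,\cdot\rangle_\xi$ be the norm and inner product of $L^2((\xi-1,\xi+1)\times\mathbb T)$. Let $H$ be the space of $v$ with $v,v_x,v_{xx},v_\tau\in L^2(\mathbb R\times\mathbb T)$. It embeds in $L^\infty$. Put
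$$H_\gamma=(\cosh x)^\gamma H,\qquad L^2_\gamma=(\cosh x)^\gamma L^2 .$$
Fix a smooth $\chi$ with $\chi=0$ for $x\le0$ and $\chi=1$ for $x\ge\frac12$.

We use interior parabolic estimates freely. Bounded families of solutions are precompact in $C^\infty_{\rm loc}$. A local $L^2$ bound on the difference of two bounded solutions also bounds its derivatives on a smaller set.

**Lemma 2.1.** Two bounded solutions of (1.1) on $\mathbb R\times\mathbb T$ with the same $\mu$ and the same data $\mathbf u(0)$ coincide.

*Proof.* This is a standard Carleman argument. Let $\varpi=e^{t(x-R)^2/2}$. For $\nu\in\mathbb C$, the symmetric and antisymmetric parts of $\varpi(\partial_x-\nu)\varpi^{-1}$ have commutator $t$. Hence $\|\varpi(\partial_x-\nu)g\|_{L^2}^2\ge t\|\varpi g\|_{L^2}^2$ for compactly supported $g$. Factoring each Fourier mode of each component gives
$$\|\varpi(D\partial_x^2-\omega\partial_\tau)g\|_{L^2}\ge ct\|\varpi g\|_{L^2}.$$
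Apply this to the difference $v$ of the solutions, extended by zero to $x<0$ and cut off on $[R-1,R]$. Since $|Dv_{xx}-\omega v_\tau|\le C|v|$, letting $t\to\infty$ gives $v=0$ on $[0,R-1]$. The case $x<0$ is symmetric. ∎

**The rate $\kappa$.** For $|\operatorname{Re}\nu|\le1$ and large $|\nu|$, Fourier series show that $A+\nu^2D$ is invertible, with $|\nu|^2\|w\|+\|w'\|\le C\|(A+\nu^2D)w\|$. By (A) and analytic Fredholm theory, there is $\kappa>0$ such that $\nu=0$ is the only singular point with $|\operatorname{Re}\nu|\le3\kappa$. Decrease $\kappa$ so that (B) holds with $\gamma=3\kappa$ for every $U^j$.

For $0<\gamma\le3\kappa$, the Fourier–Laplace transform shows that $\mathcal L_p:e^{\pm\gamma x}H\to e^{\pm\gamma x}L^2$ is invertible. It also shows that the kernel in $H_\gamma$ consists of polynomials in $x$. Since $d\ne0$, this kernel is
$$\mathcal N(p)=\operatorname{span}(p',xp').\tag{2.1}$$

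**Fact 2.2** (equivariant reversible centre manifold; [3, Theorem 5.1] and [5, §8], as used in [1, §§2, 3.2]). For every $r$ there are $C^r$ functions $K(\theta,y,\mu)$ and $F(y,\mu)$, defined for $\theta\in\mathbb T$ and small $(y,\mu)$. They are even in $y$ and satisfy $K(\cdot,0,0)=p$ and $F(0,0)=0$. Every small solution of
$$\alpha'=y,\qquad y'=F(y,\mu)$$
gives a solution $q=K(\tau+\alpha(x),y(x),\mu)$ of (1.1).

The references use Sobolev spaces in $\theta$; joint regularity follows from interior estimates.

Substitute $q$ in (1.1) and pair the coefficients of $\mu$ and $y^2$ with $p^\dagger$. This gives $F=(\mu-\beta y^2)/d+\cdots$. The zeros of $F$ are the wave trains, so
$$F(y,\mu)=(\mu-\Omega(y))F_1(y,\mu),\qquad F_1(0,0)=1/d,\tag{2.2}$$
with $F_1$ even in $y$.

**Order of constants.** Fix a large $r$. Below, *smooth* means $C^{r'}$, where $r'\to\infty$ as $r\to\infty$. Next fix $\eta>0$, small in terms of $\kappa,N,r$. Then fix a small $y_*>0$. Finally take $\mu$ small.

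Multiply $F$ by an even cutoff in $y/y_*$ that equals $1$ for $|y|\le y_*$ and $0$ for $|y|\ge2y_*$. The modified field has $y$-derivative $O(y_*+|\mu|/y_*)$. Its flow on $\mathbb T\times[-2y_*,2y_*]$ is global, and its derivatives with respect to the data and $\mu$ are $O(e^{\eta|x|})$.

We call the resulting functions $q$ *slow profiles*. They solve (1.1) wherever $|y|\le y_*$.

Write $z=(\alpha,y)$. The map $z(0)\mapsto q|_{(0,1)\times\mathbb T}$ is $C^1$-close to the embedding $z\mapsto p(\tau+\alpha+xy)$. So two slow profiles with the same $\mu$ satisfy
$$|z(x)-\tilde z(x)|+|q-\tilde q|_x\le Ce^{\eta|x-k|}\|q-\tilde q\|_{L^2((k,k+1)\times\mathbb T)}.\tag{2.3}$$

**Lemma 2.3.** Let $\delta$ be small. Suppose that $u$ solves (1.1), that $|u|\le M$ and $|\mu|\le\delta$, and that $\operatorname{dist}(\mathbf u(x),\Gamma\mathbf p)\le\delta$ on $[a-2,b+2]$. Then some slow profile satisfies, on $[a,b]$,
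$$|y|\le C\delta,\qquad |u-q|_x\le C\delta\,g(x),\qquad g(x):=e^{-2\kappa(x-a)}+e^{-2\kappa(b-x)}.$$
The constants are independent of $a$ and $b$, and one endpoint may be infinite.

*Proof.* We may take $a,b$ to be integers. For integers $k\in[a,b]$, let $q^k$ minimize $|u-q|_k$ among slow profiles, and call the minimum $m_k$. Then $m_k\le C\delta$, and the $y$-component of $q^k$ at $k$ is $O(\delta)$. Consecutive windows overlap, so (2.3) and telescoping give
$$|u-q^k|_l\le C\sum_{i\text{ between }k\text{ and }l}e^{\eta|l-i|}m_i.\tag{2.4}$$

Suppose the $m_k$ are not all zero, and let $k$ maximize $m_k/g(k)$. We claim that $k$ lies within a bounded distance of $\{a,b\}$ when $\delta$ is small.

If not, take a sequence with $\delta\to0$ along which this distance tends to infinity, and translate $k$ to $0$. Then $m_l\le e^{2\kappa|l|}m_0$. By (2.4), $v=(u-q^0)/m_0$ satisfies $|v|_0=1$ and $|v|_l\le Ce^{2\kappa|l|}$. After a shift in $\tau$, both $u$ and $q^0$ converge locally to $p$. So a subsequence of $v$ converges locally to a nonzero element of $\mathcal N(p)$.

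By minimality, $v$ is orthogonal in $\langle\cdot,\cdot\rangle_0$ to $\partial_\alpha q^0$ and $\partial_yq^0$. These converge to $p'$ and $xp'$, which contradicts (2.1) and proves the claim.

Hence $m_l\le C\delta g(l)$. Take $q=q^k$ with $k$ nearest the midpoint, and apply (2.4) and (2.3). For an infinite endpoint, pass to a subsequential limit. ∎

In particular, each defect $U$ has *tails*: slow profiles $q^\pm$ at $\mu=0$ with
$$U-q^\pm=O(e^{-2\kappa|x|}),\qquad y^\pm(x)\to0\qquad(x\to\pm\infty).$$
They are unique by (2.3), and $y^\pm\not\equiv0$ by (B).

So $y^+$ is a nonconstant solution tending to $0$. Since $F$ is even, $F(y,0)$ has a fixed sign $s\in\{\pm1\}$ for small $y\neq0$. Decrease $y_*$ so that this holds for $0<|y|\le y_*$. Then $y^\pm$ has sign $\mp s$. Fix $x_*>0$ such that $|y^\pm|\le y_*/2$ for $\pm x\ge x_*$, for every $U^j$.

## 3. Linear theory

Let $\mathcal H$ consist of all translates of $p$, of the $U^j$, and of their reflections in $x$. For a defect put $\mathcal N(U)=\operatorname{span}(U_\tau,U_x)$.

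An operator $\mathcal L=D\partial_x^2-\omega\partial_\tau+a(x,\tau)$ is *$\delta$-close to $U\in\mathcal H$ at $\xi$* if $|\omega-\omega_0|\le\delta$ and $|a-f'(U)|\le\delta$ for $|x-\xi|\le1/\delta$. It is *$\delta$-admissible* if at every $\xi$ it is $\delta$-close to some member of $\mathcal H$.

**Lemma 3.1.** For $0<\gamma\le\kappa$ there are $\delta,C>0$, locally uniform in $\gamma$, such that every $\delta$-admissible $\mathcal L$ has the following properties.

(i) $\mathcal L:e^{\pm\gamma x}H\to e^{\pm\gamma x}L^2$ has an inverse $G_\pm$ of norm at most $C$.

(ii) $\mathcal L:H_\gamma\to L^2_\gamma$ has a right inverse $G$ of norm at most $C$ and a two-dimensional kernel $\mathcal N(\mathcal L)$. Moreover,
$$\|v\|_{H_\gamma}\le C\big(\|\mathcal Lv\|_{L^2_\gamma}+|v|_0\big).\tag{3.1}$$

(iii) Suppose $\mathcal L$ is $\delta$-close to $U=U^j$ at $0$. Define the compactly supported functions $h_1=\mathcal L_U(\chi U_\tau)$ and $h_2=\mathcal L_U(\chi U_x)$. Then $(w,c)\mapsto\mathcal Lw-c\cdot h$ is invertible from $H_{-\gamma}\times\mathbb R^2$ to $L^2_{-\gamma}$, with inverse of norm at most $C$.

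*Proof.* (i) We use the usual patching of inverses. Take a partition $\sum\varphi_k^2=1$ on the scale $1/\delta$, with $|\varphi_k'|+|\varphi_k''|\le C\delta$. Suppose that on $\operatorname{supp}\varphi_k$ the coefficients of $\mathcal L$ are within $\delta$ of those of operators $\mathcal L_k$ with uniformly bounded inverses. Then $\sum\varphi_k\mathcal L_k^{-1}\varphi_k$ is a left and right inverse up to an error of norm $O(\delta)$.

Translation changes the weight only by a constant factor. So it suffices to treat $\mathcal L_p$, which was done in §2, and $\mathcal L_U$ for a defect $U$. The following argument works for $\gamma\le3\kappa$.

Since $(\alpha^\pm)'\to0$, there is a function $\tilde\alpha$ with arbitrarily small derivative that equals $\alpha^\pm$ near $\pm\infty$. The operator with $a=f'(p(\tau+\tilde\alpha(x)))$ is invertible by patching. The operator $\mathcal L_U$ is a compact perturbation of it, so has index zero.

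By (B), a kernel element has the form $c_1U_\tau+c_2U_x$, and it decays exponentially at one end. Since $U_x\to0$ and $\|U_\tau\|\to\|p'\|$, we get $c_1=0$. Then $c_2=0$ by (B).

(ii) Take $G=G_+\chi+G_-(1-\chi)$. Applying (i) to $\chi v$ and $(1-\chi)v$, and estimating the commutator by interior regularity, gives (3.1).

Let $\mathcal L$ be $\delta$-close to $U$ at $0$. As $\delta\to0$, the operator $\mathcal L-\mathcal L_U$ has norm $o(1)$ from $H_{\gamma/2}$ to $L^2_\gamma$ and from $H_\gamma$ to $L^2_{2\gamma}$. Let $G_U$ be the right inverse of $\mathcal L_U$ at weight $2\gamma$. The maps
$$I-G\mathcal L:\mathcal N(U)\to\mathcal N(\mathcal L),\qquad I-G_U\mathcal L_U:\mathcal N(\mathcal L)\to\mathcal N(U)$$
change $v$ by $o(1)|v|_0$ in the norm $|\cdot|_0$. By (3.1) both are injective, so $\dim\mathcal N(\mathcal L)=2$.

(iii) The map $J=G_+-G_-$ sends $L^2_{-\gamma}$ to $\mathcal N(\mathcal L)$. The equation $\mathcal Lw=g$ is solvable in $H_{-\gamma}$ exactly when $Jg=0$, and then $w=G_+g=G_-g$.

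Let $v_1,v_2$ be the images of $U_\tau,U_x$ under $I-G\mathcal L$. Then $\mathcal L(\chi v_i)=h_i+o(1)$ in $L^2_{-\gamma}$, and
$$J\mathcal L(\chi v_i)=\chi v_i-(\chi-1)v_i=v_i.$$
So $Jh_1,Jh_2$ is a uniformly well-conditioned basis of $\mathcal N(\mathcal L)$, which gives (iii). ∎

## 4. One defect at a nearby frequency

Fix $U=U^j$, and let $z_0=(\alpha^+,y^+)(x_*)$. Let $q^+_{z,\mu}$ be the slow profile with data $z$ at $x_*$. Let $q^-_\mu$ be the slow profile with the same data as $q^-$ at $-x_*$. With $\chi^\pm(x)=\chi(\pm x-x_*)$, put
$$V(w,z,\mu)=\chi^+q^+_{z,\mu}+\chi^-q^-_\mu+w,$$
$$\mathcal B(w,z,\mu)=\mathcal E_\mu(V)-\chi^+\mathcal E_\mu(q^+_{z,\mu})-\chi^-\mathcal E_\mu(q^-_\mu).$$
Then $U=V(w_0,z_0,0)$ with $w_0=O(e^{-2\kappa|x|})$, and $\mathcal B(w_0,z_0,0)=0$.

**Proposition 4.1.** For small $\mu$ there are $z(\mu)$ and $w(\mu)$ with $\mathcal B(w(\mu),z(\mu),\mu)=0$, equal to $z_0$ and $w_0$ at $\mu=0$. The function $z(\mu)$ is smooth. The function $w(\mu)$ is bounded in $H_{-\kappa}$ and smooth into $H_{-\kappa/2}$.

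If $w\in H_{-\kappa}$ and $\|w-w_0\|_\infty+|z-z_0|+|\mu|$ is small, then
$$|z-z(\mu)|+\|w-w(\mu)\|_{H_{-\kappa/2}}\le C\|\mathcal B(w,z,\mu)\|_{L^2_{-\kappa}}.\tag{4.1}$$

*Proof.* Write $\nu=(z,\mu)$ and $\nu_0=(z_0,0)$. For $\pm x\ge x_*+1$,
$$\mathcal B=Dw_{xx}-\omega w_\tau+f(q^\pm_\nu+w)-f(q^\pm_\nu).\tag{4.2}$$
So $\mathcal B(w_0,\nu)\to0$ in $L^2_{-\kappa}$ as $\nu\to\nu_0$, by dominated convergence.

Let $w$ be uniformly near $w_0$ and $\nu$ near $\nu_0$. Then $V$ is close to $U$ on a long interval. Outside that interval it is locally close to translates of $p$, because $y_*$ is small. Hence Lemma 3.1(iii) applies to $\partial_w\mathcal B$, and to its averages along segments, for $\gamma\in[\kappa/2,\kappa]$. The contraction principle gives $(w_\nu,c_\nu)$ near $(w_0,0)$ in $H_{-\kappa}\times\mathbb R^2$ with
$$\mathcal B(w_\nu,\nu)=c_\nu\cdot h.$$

The difference of two such solutions satisfies
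$$\mathcal L\,\Delta w-\Delta c\cdot h=\mathcal B(w_\nu,\nu)-\mathcal B(w_\nu,\nu')$$
with an admissible $\mathcal L$. The $\nu$-derivatives of $q^\pm_\nu$ are $O(e^{\eta|x|})$, and (4.2) vanishes at $w=0$. So the right side is $O(|\nu-\nu'|)$ in $L^2_{-\kappa+\eta}$, and $(w_\nu,c_\nu)$ is Lipschitz at that weight.

The second-order Taylor remainder is then $O(|\nu-\nu'|^2)$ in $L^2_{-\kappa+2\eta}$. Thus the difference quotients converge to the solution of the formally differentiated equation. In the far field, every term of each differentiated equation contains a decaying factor, namely $w_\nu$ or one of its derivatives. The argument therefore repeats, and each step costs a fixed multiple of $\eta$ in the weight. So $(w_\nu,c_\nu)$ is smooth into $H_{-\kappa/2}\times\mathbb R^2$.

We next show that $\partial_zc$ is invertible at $\nu_0$. Suppose $\partial_zc\,\zeta=0$. For $z$ near $z_0$, the profile $q^+_{z,0}$ is an exact solution on $x\ge x_*$. Hence $v=\chi^+\partial_zq^+\zeta+\partial_zw\,\zeta$ solves $\mathcal L_Uv=0$. It lies in $e^{\kappa x/2}H$, so it vanishes by Lemma 3.1(i). Then $\partial_zq^+\zeta$ decays at rate $\kappa/2>\eta$, and the infinitesimal form of (2.3) gives $\zeta=0$.

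The implicit function theorem now solves $c_\nu=0$ for $z=z(\mu)$.

Finally, $\mathcal B(w,\nu)=\mathcal L(w-w_\nu)+c_\nu\cdot h$ with $\mathcal L$ admissible. Lemma 3.1(iii) bounds $w-w_\nu$ and $c_\nu$ by $\mathcal B(w,\nu)$. Since $|z-z(\mu)|\le C|c_\nu|$, we obtain (4.1). ∎

## 5. Existence, uniqueness and Theorem 1(a)

### The approximate chain

Call a small $\mu$ *good* if $s\mu/d>0$. Then $sF(y,\mu)\asymp|F(y,0)|+|\mu|$ for $|y|\le y_*$. The passage time
$$T(\mu)=\int_{-y_*}^{y_*}\frac{dy}{|F(y,\mu)|}$$
satisfies
$$T\ge c|\mu|^{-1/2},\qquad |T'|\ge cT^2,\qquad |T^{(k)}|\le C|\mu|^{-k}T\le CT^{2k+1}.\tag{5.1}$$
The first bound uses $F(y,0)=O(y^2)$. The second uses $F_\mu\approx1/d$ and the Cauchy–Schwarz inequality. The third uses $|F|\ge c|\mu|$.

Call a quantity *tame* if it is $O(e^{C\eta T})$, where the $C$ in the exponent depends only on $N$ and $r$. Call it *negligible* if it is $e^{-\kappa T/4}$ times a tame quantity.

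For good $\mu$, consider $V^j=V(w(\mu),z(\mu),\mu)$, constructed from $U^j$. The $y$-components of its two slow profiles vanish at $x=\pm T_j^\pm$. Here $T_j^\pm-T/2$ extends smoothly to $\mu=0$. The function $V^j$ solves (1.1) on a neighbourhood of $[-T_j^-,T_j^+]$.

Cut off $w(\mu)$ near the ends of these $N$ intervals and place the intervals end to end. Shift them in $\tau$ so that the phases $\alpha$ agree at each junction. Adjacent slow profiles then have the same data, so they coincide. A slow profile is even about a zero of $y$.

We obtain a Neumann function $\bar u$ on $[0,\bar\ell]$, with centres $x_j$, where
$$\bar\ell=\sum_j(T_j^-+T_j^+)=NT(\mu)+(\text{a function smooth at }\mu=0).\tag{5.2}$$
The residual $\mathcal E_\mu(\bar u)$ is negligible in $C^1$.

Extend $\bar u$ evenly and $2\bar\ell$-periodically. As $\mu\to0$, it converges near $x_j$ to $U^j$, after translation. Far from the centres, $w$ is small, and so is $y$ by monotonicity. So $\mathcal L=\mathcal L_{\bar u}$ is $\delta$-admissible for any given $\delta$, once $\mu$ is small.

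### Correction to an exact solution

We seek a Neumann function $v$ on $[0,\bar\ell]$ and $b\in\mathbb R$ with
$$\mathcal E_\mu(\bar u+v)+bD(\bar u+v)_{xx}=0,\qquad \langle v,\bar u_\tau\rangle_0=0.\tag{5.3}$$
After rescaling $x$, this gives a solution of (1.1) on an interval of length $\ell=\bar\ell/\sqrt{1+b}$.

The linearized problem is
$$\mathcal Lv+bD\bar u_{xx}=g,\qquad \langle v,\bar u_\tau\rangle_0=g_0.$$
It has index zero, with the $H$ and $L^2$ norms over $[0,\bar\ell]$. We claim that it has a tame inverse.

Extend $v$ and $g$ evenly and periodically. The functions $\mathcal L\bar u_\tau$, $\mathcal L\bar u_x$ and $\mathcal L(x\bar u_x/2)-D\bar u_{xx}$ are negligible in $L^2_\eta$. The functions $(I-G\mathcal L)\bar u_\tau$ and $(I-G\mathcal L)\bar u_x$ are independent near $x_1$, so they span $\mathcal N(\mathcal L)$. Lemma 3.1(ii), with $\gamma=\eta$, gives
$$v+\tfrac b2x\bar u_x=c_1\bar u_\tau+c_2\bar u_x+e,$$
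$$\|e\|_{H_\eta}\le C\|g\|_{L^2}+(\text{negligible})\,(|b|+|c_1|+|c_2|).$$

Both $|\bar u_x|_{x_1}$ and $|\bar u_\tau|_0$ are bounded below. Comparing the windows at $x_1$ and $x_1+2\bar\ell$ bounds $b$. Taking the odd part at $\pm x_1$ bounds $c_2$. The phase condition then bounds $c_1$. Each bound is a tame multiple of $\|e\|_{H_\eta}+|g_0|$. Absorbing the negligible terms proves the claim.

The nonlinear terms in (5.3) are uniformly quadratic. By contraction, (5.3) has a unique solution in the ball of radius $e^{-\kappa T/8}$, and this solution is negligible. Call the resulting length $\ell(\mu)$. For every $\delta$, the solution is a $\delta$-chain once $\mu$ is small, and $x_j=(j-\frac12)\ell/N+O(1)$.

### Dependence on the frequency

Freeze $\bar u$ at $\mu_1$ and vary $\mu$ in (5.3). This equation is $C^\infty$, and its derivatives are bounded by powers of $T$. The implicit function theorem gives a $C^\infty$ branch whose derivatives at $\mu_1$, up to order $r$, are tame. By local uniqueness and the continuity of $\bar u$ in $\mu$, this branch agrees near $\mu_1$ with the solutions above, up to $\tau$-translation.

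So $\ell(\mu)$ is $C^\infty$, and $\ell-\bar\ell$ is negligible with tame derivatives up to order $r'$. Between $\mu$ and $2\mu$, the value of $T$ changes by at most a factor of $3$, and $|\mu|\ge cT^{-2}$. The Landau–Kolmogorov interpolation inequality on this interval gives
$$\partial_\mu^k(\ell-\bar\ell)=O(e^{-cT}),\qquad k\le r'/2.\tag{5.4}$$
By (5.1) and (5.2), $|\ell'(\mu)|\ge cT^2$. Thus $\mu\mapsto\ell(\mu)$ is a $C^\infty$ diffeomorphism from the small good values onto a half-line. Its inverse is $\mu_\ell$.

### Distance from the defect orbits

For $|x|\le x_*+1$, we have $\mathbf V^j-\mathbf U^j=O(\mu)$. Consider $x\in[x_*+1,T_j^+]$; the left side is the same.

Let $(\alpha_\mu,y_\mu)$ describe the right slow profile. Choose $x'\le\infty$ with $y^+(x')=y_\mu(x)$, and a shift $\theta'$ that matches the phases. The data of the two slow profiles then differ by $O(\mu)$.

For $x\le\kappa^{-1}\log(1/|\mu|)$ we have $|x'-x|+|\theta'|\le C|\mu|e^{2\eta x}$, because $|(y^+)'|\ge ce^{-\eta x}$. The $w$-parts therefore differ by $O(\mu)$, by Proposition 4.1 and the decay of $w_0$ and its derivatives. For larger $x$, both $w$-parts are $O(\mu)$. The correction (5.3) is negligible, hence also $O(\mu)$. This proves the distance bound in (a).

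### Uniqueness

Let $(u,\mu)$ run through a sequence of $\delta$-chains with $\delta\to0$. It suffices to show that they are eventually among the solutions just constructed.

Extend $u$ by reflection. Put $x_0=-x_1$ and $x_{N+1}=2\ell-x_N$, and let $U^0$ and $U^{N+1}$ be the reflections of $U^1$ and $U^N$. By compactness and Lemma 2.1, $u(x_j+x,\theta_j+\tau)\to U^j$ locally for suitable $\theta_j$. Call these coordinates *frame $j$*.

Apply Lemma 2.3 on $[x_j+R,x_{j+1}-R]$, with a fixed large $R$. This gives slow profiles $q_0,\dots,q_N$ with
$$|u-q_j|_x\le C\big(e^{-2\kappa(x-x_j)}+e^{-2\kappa(x_{j+1}-x)}\big),\qquad x_j\le x\le x_{j+1}.\tag{5.5}$$
Tails are unique. So $q_j$ converges in frame $j$ to the right tail of $U^j$, and in frame $j+1$ to the left tail of $U^{j+1}$. Its $y$-component therefore passes from sign $-s$ to sign $s$. It follows that $\mu$ is good and that $x_{j+1}-x_j=T+O(1)$.

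Since $u$ is even, (5.5) and (2.3), applied to $q_0(x)$ and $q_0(-x)$, show that the $y$-component of $q_0$ is negligible at $0$. As $|y'|\ge cT^{-2}$, its zero is at a negligible distance from $0$. The same holds for $q_N$ at $\ell$.

For $1\le j\le N$, change $(x_j,\theta_j)$ by $o(1)$ so that $q_{j-1}=q^-_\mu$ in frame $j$. This is possible because $(y^-)'(-x_*)\ne0$. Then $q_j=q^+_{z,\mu}$ with $z\to z_0$.

Cut off $u-q_{j-1}$ and $u-q_j$ at a bounded distance beyond the zeros of $y$. The resulting function has the form $V(w,z,\mu)$, with $w\to w_0$ uniformly. By (5.5),
$$\|\mathcal B(w,z,\mu)\|_{L^2_{-\kappa}}\le Ce^{\kappa T/2}e^{-\kappa T}.$$
By (4.1), $z-z(\mu)$ and $w-w(\mu)$ are negligible. Hence, in frame $j$, the two zeros of $y$ and the phases there agree with those of $V^j$ up to negligible errors.

Summing over $j$ shows that $\ell-\bar\ell$ is negligible. After rescaling and a $\tau$-translation, $u-\bar u$ is also negligible. A further negligible translation achieves the phase condition in (5.3). Local uniqueness now identifies $u$ with the constructed solution, and $\ell=\ell(\mu)$ determines $\mu$.

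This proves existence, uniqueness and (a). It also shows that $\mu_\ell$ does not depend on $r$ for large $\ell$. ∎

**Symmetry.** Suppose $N=1$ and $U(-x,\tau)=U(x,\tau+\theta)$ with $\theta\in\{0,\pi\}$. Uniqueness gives $u_\ell(\ell-x,\tau)=u_\ell(x,\tau+\theta_\ell)$. Since $T^+_1-T^-_1\to0$, we have $\theta_\ell\to\theta$. Now $2(\theta_\ell-\theta)$ is a temporal period of $u_\ell$, and $u_\ell(0,\cdot)$ is close to a translate of $p$. So $\theta_\ell=\theta$ for large $\ell$, and we recover the reversible solution of [1].

## 6. The frequency: Theorem 1(b) and (c)

Scaling laws for scalar passage times are known [8, 9], and [1, Lemma 2.1] observes that evenness removes logarithmic terms. Estimate (5.4) transfers such information to the PDE, with derivatives.

**(b)** By (2.2), $\mu$ is good when $\mu\beta_m<0$. Substitute $y=|\mu/\beta_m|^{1/(2m)}t$ and use dominated convergence:
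$$T\sim|d|\,|\mu|^{-1+1/(2m)}|\beta_m|^{-1/(2m)}\int_{\mathbb R}\frac{dt}{1+t^{2m}}.$$
The integral equals $\pi/(m\sin\frac\pi{2m})$. Since $\ell\sim NT$, (b) follows.

**(c)** Write $\mu=-d^2\epsilon^2/\beta$ with $\epsilon>0$. Define an odd coordinate $Y=(\beta/d)y+O(y^3)$ by $\Omega(y)=d^2Y^2/\beta$. By (2.2) and Whitney's theorem that an even $C^{2k}$ function is a $C^k$ function of the square,
$$Y'=-\frac{\epsilon^2+Y^2}{Q(Y^2,\epsilon^2)},\qquad Q(0,0)=1,\tag{6.1}$$
with $Q$ smooth. Extend $Q$ smoothly to negative first arguments and write
$$Q(Y^2,\epsilon^2)=Q(-\epsilon^2,\epsilon^2)+(\epsilon^2+Y^2)\,Q_1(Y^2,\epsilon^2).$$

Let $Y_*>0$ be the value of $Y$ at $x_*$ for $V^j$. It is smooth in $\epsilon^2$. Since $\epsilon^{-1}\arctan(\epsilon/Y_*)$ is also smooth in $\epsilon^2$,
$$T_j^+=x_*+\int_0^{Y_*}\frac{Q\,dY}{\epsilon^2+Y^2}=\frac{\pi Q(-\epsilon^2,\epsilon^2)}{2\epsilon}+a_j^+(\epsilon^2),$$
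with $a_j^+$ smooth.

The number $a_j^+(0)$ is the value at $x_*$ of $x-1/Y+\int_0^YQ_1(t^2,0)\,dt$ along the right tail of $U^j$. By (6.1) this expression is constant, so
$$a_j^+(0)=\lim_{x\to\infty}(x-1/Y(x)).$$
Along the tail, $\|U^j_x\|=|d/\beta|\,\|p'\|\,Y\,(1+O(Y^2))$. The left side is the same, and so $a_j^+(0)+a_j^-(0)=\sigma_j$.

Therefore
$$\ell=\frac{N\pi Q(-\epsilon^2,\epsilon^2)}{\epsilon}+\sum_j(a_j^++a_j^-)(\epsilon^2)+O(e^{-c/\epsilon}).\tag{6.2}$$
By (5.4), the derivatives of the remainder obey the same kind of bound.

So $1/\ell$ is a smooth function of $\epsilon\ge0$, with derivative $1/(N\pi)$ at $0$. Its inverse is smooth too, and it is $C^\infty$ because $r$ is arbitrary. Finally, (6.2) gives $\epsilon\,(\ell-\sum\sigma_j)=N\pi+O(\epsilon^2)$, which is the stated formula. ∎

## 7. Proof of Theorem 2

Let $u=u_\ell$, extended to $\mathbb R$, and let $\mathcal L=\mathcal L_u$. All spaces are now complex. Put
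$$\rho(x)=\big(1+\text{distance from $x$ to the nearest centre}\big)^{-1}.$$
The *cores* are the intervals of radius $x_*+2$ about the centres. The *gaps* are the intervals between them.

On each gap use the slow profile $q$ from (5.5), extended by reflection. Translate $q_0$ and $q_N$ by negligible amounts so that $y=0$ at $0$ and $\ell$. Then $u-q=O(\rho^3)$ in $C^1$ on the gaps.

### Step 1. Exact reduction to two dimensions

Let $\mathcal N_\lambda=\ker(\mathcal L-\lambda)\subset H_\kappa$. By Lemma 3.1, $\mathcal N_0=\operatorname{span}(u_\tau,u_x)$. Let $\Pi_\xi$ be the projection onto $\mathcal N_0$ that is orthogonal for $\langle\cdot,\cdot\rangle_\xi$.

By Lemma 3.1(ii), $v\mapsto(\mathcal Lv,\Pi_\xi v)$ is uniformly invertible when the weights are centred at $\xi$. The same is then true of $(\mathcal L-\lambda,\Pi_\xi)$ for $\lambda$ in a fixed small disc, and the inverse is analytic in $\lambda$.

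So $\Pi_\xi:\mathcal N_\lambda\to\mathcal N_0$ is an isomorphism. Its inverse is
$$\phi\mapsto\phi+\lambda Z_\xi\phi+O(|\lambda|^2|\phi|_\xi),\qquad\text{where }\ \mathcal LZ_\xi\phi=\phi,\quad\Pi_\xi Z_\xi\phi=0.$$

For $v\in\mathcal N_\lambda$ put $\phi(\xi)=\Pi_\xi v$. Differentiate the identity $\langle v-\phi(\xi),w\rangle_\xi=0$, for $w\in\mathcal N_0$. This gives
$$\phi'=\big(\lambda B_\xi+O(|\lambda|^2)\big)\phi,\qquad \langle B_\xi\phi,w\rangle_\xi=\Big[\langle Z_\xi\phi,w\rangle\Big]_{x=\xi-1}^{x=\xi+1}.\tag{7.1}$$
The operator $B_\xi$ and the remainder are uniformly bounded with respect to $|\cdot|_\xi$. Solutions of this equation correspond bijectively to elements of $\mathcal N_\lambda$.

### Step 2. A rotating frame

On the gaps define a Prüfer angle by $Y=\epsilon\cot\vartheta$, taking $\vartheta$ in successive intervals $(j\pi,(j+1)\pi)$. By (6.1), $\vartheta'=\epsilon/Q$.

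At the ends of a gap $|Y|\asymp1$, so the distance from $\vartheta$ to $\pi\mathbb Z$ is of order $\epsilon$ there. Hence $|\sin\vartheta|\asymp\epsilon/\rho$ and $\epsilon^2+Y^2\asymp\rho^2$ on the gaps. Interpolate $\vartheta$ linearly across the cores. Then, on all of $\mathbb R$,
$$\vartheta'=\epsilon\,(1+O(\rho^2)).\tag{7.2}$$

With $\vartheta=\vartheta(\xi)$, define a basis of $\mathcal N_0$ by
$$E_1=\sin\vartheta\;u_\tau+\frac{\beta\cos\vartheta}{d\,\epsilon}\,u_x,\qquad E_2=\frac{\cos\vartheta}{\epsilon}\,u_\tau-\frac{\beta\sin\vartheta}{d\,\epsilon^2}\,u_x .$$
It satisfies
$$\partial_\xi E_1=\epsilon\vartheta'E_2,\qquad \partial_\xi E_2=-(\vartheta'/\epsilon)E_1.\tag{7.3}$$

We claim that, up to a common scalar factor, this basis is uniformly well-conditioned for $|\cdot|_\xi$.

In a core, $(\epsilon E_1,\epsilon E_2)$ is obtained from $(u_\tau,\beta u_x/d)$ by a bounded matrix of determinant $-1$. The claim follows there from convergence to the defect.

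In a gap put $e_i=\sin\vartheta\,E_i$. Then
$$e_2=\frac{Y(\xi)u_\tau-(\beta/d)u_x}{\epsilon^2+Y(\xi)^2},\qquad e_1=u_\tau-Y(\xi)e_2.$$
For $|x-\xi|\le1$, the evenness of $K$ gives
$$u_\tau=K_\theta+O(\rho^3),\qquad (\beta/d)u_x=Y(x)K_\theta+O(\rho^3).$$
By (6.1), $Y(\xi)-Y(x)=(\epsilon^2+Y(\xi)^2)(x-\xi)+O(\rho^3)$. Therefore
$$e_1=p'(\tau+\alpha(\xi))+O(\rho),\qquad e_2=(x-\xi)\,p'(\tau+\alpha(\xi))+O(\rho),\tag{7.4}$$
which proves the claim. In particular, the matrix of $B_\xi$ in the basis $E_1,E_2$ is uniformly bounded.

### Step 3. The leading coefficient

We show that
$$(B_\xi)_{21}=1/d+O(\rho(\xi)).\tag{7.5}$$
Only gaps need consideration. Translate so that $\xi=0$ and $\alpha(0)=0$, and write $\rho=\rho(0)$. Then $\mu=O(\rho^2)$ and
$$|u-p|+|u_\tau-p'|\le C\rho\,(1+|x|)\qquad\text{for all }x.$$
For $|x|\le c/\rho$ this follows from $\alpha'=O(\rho)$. For larger $|x|$ it follows from boundedness.

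By the definition of $d$, the equation $Av_1=p'-Dp'/d$ has a solution. So
$$Z^0=\frac{x^2}{2d}\,p'+v_1$$
satisfies $\mathcal L_pZ^0=p'$. Add a multiple of $p'$ to $v_1$ so that
$$\langle Z^0(x),p'\rangle=\frac{x^2-1/3}{2d}\,\|p'\|^2 .$$
Then $Z^0$ is orthogonal to $p'$ and $xp'$ on the window.

It follows that $\mathcal LZ^0-u_\tau=O(\rho)$ in $L^2_\kappa$ and $\Pi_0Z^0=O(\rho)$. Hence $Z_0e_1=Z^0+O(\rho)$ in $H_\kappa$. Finally,
$$\Big[\langle Z^0,xp'\rangle\Big]_{-1}^{1}=\frac{2}{3d}\|p'\|^2,\qquad |xp'|_0^2=\frac23\|p'\|^2,\qquad \langle p',xp'\rangle_0=0.$$
Together with (7.1) and (7.4), this gives (7.5).

### Step 4. The reduced eigenvalue problem

Write $\phi=\psi_1E_1+\psi_2E_2$. Take a small scale $\nu\ge c/\ell$ with $|\lambda|\le C\nu^2$. Put $t=\nu\xi$ and $\Psi=(\psi_1,\psi_2/\nu)$. Equations (7.1)–(7.3) and (7.5) give
$$\frac{d\Psi}{dt}=\left[\begin{pmatrix}0&1\\(\lambda/d-\epsilon^2)/\nu^2&0\end{pmatrix}+O(\rho+\nu)\right]\Psi.\tag{7.6}$$
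The error has integral $O(\nu\log(1/\nu))$ over every unit $t$-interval. The coefficients are analytic in $\lambda$ and real for real $\lambda$.

Neumann eigenfunctions are the elements of $\mathcal N_\lambda$ that are even about $0$ and $\ell$. At these two points $\Pi_\xi$ commutes with reflection, $u_\tau$ is even, $u_x$ is odd, and $\cos\vartheta=0$. So the Neumann conditions become
$$\psi_2(0)=\psi_2(\ell)=0.$$
Likewise, $P$-periodicity becomes $\phi(P)=\phi(0)$.

In each case we get an analytic $2\times2$ linear system for the initial value $\Psi(0)$. The order of a zero $\lambda_*$ of its determinant is the algebraic multiplicity of $\lambda_*$, for the following reason.

A Jordan chain of length $k$ is a jet $v(\lambda)$ with $(\mathcal L-\lambda)v(\lambda)=O((\lambda-\lambda_*)^k)$. By the analytic inverse in Step 1, these are exactly the jets of analytic sections of $\mathcal N_\lambda$. Each boundary condition says that $v$ minus its reflection or translate vanishes. This difference lies in $\mathcal N_\lambda$, so it vanishes to order $k$ exactly when its projection does. The Jordan chains of the operator and of the matrix function therefore correspond.

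### Step 5. Proof of (a) and (b)

For (a), take $\nu=1/\ell$ and $\lambda=d\Lambda/\ell^2$, with $\Lambda$ bounded. By (6.2), $\epsilon\ell=N\pi+O(1/\ell)$. By (7.6) and Gronwall's inequality, the determinant is
$$-k\sin k+O(\ell^{-1}\log\ell),\qquad k^2=N^2\pi^2-\Lambda.$$
The leading term is entire in $\Lambda$. Its zeros are $\Lambda=\pi^2(N^2-j^2)$, $j\ge0$, and all are simple.

Rouché's theorem gives the asymptotics and simplicity. Conjugation symmetry shows that the exponents are real. The eigenfunction $u_\tau$ shows that $\lambda_N=0$. Finally, $\lambda_0>0$ if $d>0$, and $\lambda_{N+1}>0$ if $d<0$.

For (b), take $\nu=1/P$ and $\lambda=d\Lambda/P^2$. Between $0$ and $P$, the pair $(E_1,\epsilon E_2)$ rotates by $\vartheta(P)-\vartheta(0)$. By (7.2) this angle is $n\pi+O(1/\ell)$. The boundary condition is therefore
$$\Psi|_{t=1}=\big((-1)^nI+O(1/\ell)\big)\Psi|_{t=0},$$
and the determinant is
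$$2-2(-1)^n\cos k+o(1),\qquad k^2=n^2\pi^2-\Lambda.$$
The zeros of the leading term, listed with multiplicity, are $\Lambda=\pi^2(n^2-j^2)$ for $j\in n+2\mathbb Z$. Rouché's theorem applies again. The eigenfunctions $u_\tau$ and $u_x$ account for both zeros near $\Lambda=0$.

### Step 6. Proof of (c)

The operator $A-k^2D$ has an eigenvalue $-dk^2+O(k^4)$, so (S) forces $d>0$. We may assume $|\operatorname{Im}\lambda|\le\omega/2$. It remains to exclude exponents with $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge R\ell^{-2}$, for one large $R$.

First let $R\ell^{-2}\le|\lambda|\le\varepsilon_1$, and take $\nu=|\lambda|^{1/2}$. For large $R$, the constant matrices in (7.6) lie in a compact set of hyperbolic matrices. For small fixed $\varepsilon_1$, every time-one map of (7.6) is uniformly close to the exponential of the constant matrix. By persistence of exponential dichotomies, (7.6) has no nonzero bounded solution. An eigenfunction would give one, since $\phi$ would be periodic.

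Now suppose there are exponents with $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge\varepsilon_1$ along a sequence $\ell\to\infty$. Integration by parts gives $\operatorname{Re}\lambda\le\sup|f'(u)|$, so a subsequence converges.

Normalize the periodically extended eigenfunctions to have maximum modulus one, and translate a maximum point to $x=0$. By parabolic compactness we obtain a nonzero bounded solution of $\mathcal L_Uv=\lambda v$, for some $U\in\mathcal H$. Here $\operatorname{Re}\lambda\ge0$ and $\lambda\notin i\omega_0\mathbb Z$, which contradicts (S).

So all exponents with $\operatorname{Re}\lambda\ge0$ appear in (a) or (b). The unstable ones have $0\le j<N$ in case (a). In case (b) they have $|j|<n$ and $j\in n+2\mathbb Z$. Their numbers are $N$ and $n-1$. ∎
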